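# Diffusive crossover and exact intermittency exponents of a passive scalar with finite lifetime in smooth time-periodic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling of all structure functions $S_q$, $q\ge1$, of a decaying passive scalar that is fed by a steady source and stirred by a smooth, time-periodic, two-dimensional incompressible flow. No hyperbolicity, ergodicity or randomness is assumed. At separation $r$ and diffusivity $\nu$, we prove that $S_q^{1/q}$ equals, within constant factors independent of $q$, the nondiffusive quantity at scale $\rho=(r^2+\nu)^{1/2}$ multiplied by $r/\rho$. We then prove that $S_q=r^q\rho^{\zeta_q-q+o(1)}$, with $\zeta_q$ given by a variational formula involving entropies and Lyapunov exponents. This holds under an explicit generic condition on the source, for all but countably many decay rates. Neither restriction can be dropped. In particular, $\zeta_1<1$ exactly when the decay rate is below the topological entropy. For the alternating sine flow we verify the condition on the source and find the exact threshold for intermittency.

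## I. INTRODUCTION

Radioactive tracers, photochemically degraded pollutants and temperature anomalies are all stirred by a fluid while they relax at a roughly constant rate. The simplest model of such a field is

$$
\partial_t\phi+v\cdot\nabla\phi=\nu\nabla^2\phi-b\phi+S(x), \tag{1}
$$

with diffusivity $\nu\ge0$, decay rate $b>0$ and a steady source $S$. We work on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and take $S$ to be $C^1$ and nonconstant. The velocity is incompressible and has period one in time. It is smooth in space, in the sense that $t\mapsto v(\cdot,t)$ is bounded and piecewise continuous in every $C^k$ norm.

Bounded solutions of (1) converge to a time-periodic field, whose value at integer times we call $\phi_\nu$. Its structure functions, averaged over positions and over the directions $e_\theta=(\cos\theta,\sin\theta)$, are

$$
S_q(r,\nu)=\int_0^{2\pi}\frac{d\theta}{2\pi}\int_{\mathbb T^2}|\phi_\nu(x+re_\theta)-\phi_\nu(x)|^q\,dx . \tag{2}
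$$

The spectrum of a decaying scalar was first estimated by Corrsin [1], and the transition from smooth to filamental patterns in chaotic flows was described in [2]. López and Hernández-García [3] included diffusion in an approximate calculation of $S_1$. They replaced all stretching rates by one Lyapunov exponent $\lambda$, which amounts to neglecting intermittency. They found a crossover from $S_1\sim r$ to $S_1\sim r^{\min(1,b/\lambda)}$ at a length proportional to $\sqrt{\nu/\lambda}$.

Intermittency has been treated for the smooth Kraichnan model [4], for chaotic flows [5,6], and for vorticity in two-dimensional turbulence with drag [7]. For $\nu=0$, Neufeld, López, Hernández-García and Tél [6] predicted the exponents $\min_\lambda\{q,[bq+G(\lambda)]/\lambda\}$, where $G$ is the rate function of the finite-time Lyapunov exponents. Their argument is heuristic. It uses a large deviation law that they justify only for hyperbolic systems, it linearizes the separation of trajectories up to the size of the system, and it disregards cancellations among the contributions of the source at different times.

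The closest rigorous results concern $\nu=0$ and uniformly hyperbolic dynamics, where $\phi_0$ is an invariant graph of a skew product [8]. In particular, Díaz, Gelfert, Gröger and Jäger [9] showed that such a graph over an Anosov surface map is either Lipschitz or has a box dimension fixed by a pressure equation. That equation corresponds to $q=1$ below. For the undamped problem, the cumulative Batchelor law has been proved for certain random flows [10] and, at $\nu=0$, for a uniformly hyperbolic time-periodic flow [11]. Recent work on anomalous scaling in self-similar random flows [12] concerns a different regime. None of these results applies to a general smooth periodic flow, which may have islands and tangencies.

In this paper we treat that general case, with both diffusion and intermittency. We prove that

$$
S_q(r,\nu)=r^q\,(r^2+\nu)^{(\zeta_q-q)/2+o(1)},\qquad
\zeta_q=\min\Big\{q,\ \inf_{\mu:\ \lambda(\mu)>0}\Big[1+\frac{bq-h(\mu)}{\lambda(\mu)}\Big]\Big\}, \tag{3}
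$$

as $r^2+\nu\to0$. Here $\mu$ runs over the ergodic invariant probability measures of the period map, $h(\mu)$ is the entropy and $\lambda(\mu)$ is the largest Lyapunov exponent. An empty infimum is $+\infty$. The exponents have the form predicted in [6], with $\lambda-h$ in place of $G$. Our contributions are their derivation without any hyperbolicity assumption, the conditions under which cancellations are excluded, and a two-sided crossover law that is uniform in $r$, $\nu$ and $q$.

Section II contains the proofs and the precise statements, Theorems 1 and 2. Section III applies them to the flow and source simulated in [3].

## II. ANALYTICAL CALCULATION OF THE STRUCTURE FUNCTIONS

### A. Feynman–Kac representation

As in [3], we follow particles backwards in time. Put $\tilde v(x,t)=-v(x,-t)$, let $W$ be a planar Brownian motion, and solve

$$
dY_t=\tilde v(Y_t,t)\,dt+\sqrt{2\nu}\,dW_t,\qquad Y_0=x .
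$$

For $\nu=0$ we denote the solution by $X_t(x)$, $t\in\mathbb R$. The map $f=X_1$ is an area-preserving $C^\infty$ diffeomorphism, and $X_{t+n}=X_t\circ f^n$. It is the inverse of the forward period map and has the same entropies and exponents. The Feynman–Kac formula gives

$$
\phi_\nu(x)=\int_0^\infty e^{-bt}\,\mathbb E\,S(Y_t(x))\,dt .
$$

By periodicity and the Markov property,

$$
\phi_\nu=\Psi_\nu+e^{-b}T_\nu\phi_\nu,\qquad T_\nu g=\mathbb E\,g(Y_1),\qquad \Psi_\nu=\int_0^1e^{-bt}\,\mathbb E\,S(Y_t)\,dt. \tag{4}
$$

Throughout, $1\le q<\infty$ and $\|\cdot\|$ is the norm of $L^q(\mathbb T^2)$. The letters $c,C$ denote positive constants, and $\asymp$ means equality within constant factors. Write $\Delta_ag=g(\cdot+a)-g$ and $\omega(g,r)=\sup_{|a|\le r}\|\Delta_ag\|$. Dividing a displacement into equal steps gives

$$
\omega(g,r)\le\omega(g,R)\le 2(R/r)\,\omega(g,r),\qquad r\le R. \tag{5}
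$$

We may work with $\omega$ instead of $S_q$, because

$$
S_q(r,\nu)^{1/q}\le\omega(\phi_\nu,r)\le C\,S_q(r,\nu)^{1/q} \tag{6}
$$

with an absolute constant. The first inequality is clear. For the second, consider the equation $e_\theta+e_{\theta_1}+e_{\theta_2}=a/r$. At $a=0$ it has the nondegenerate solution $\theta_{1,2}=\theta\pm2\pi/3$. By the implicit function theorem, for $|a|\le cr$ it has solutions $\theta_i(\theta)$ that are circle diffeomorphisms with derivative at least $1/2$. Apply the triangle inequality to the three steps and average over $\theta$. This gives $\|\Delta_a\phi_\nu\|\le5S_q(r,\nu)^{1/q}$, and (6) follows from (5).

### B. The diffusive crossover

Put $\ell=\sqrt\nu$. No constant in this subsection depends on $q$ or $\nu$.

**Lemma 1.** *For continuous $g$ and $\nu>0$,*

$$
\|T_\nu g\|\le\|g\|,\qquad \|(T_\nu-T_0)g\|+\ell\,\|\nabla T_\nu g\|\le C\,\omega(g,\ell). \tag{7}
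$$

*Moreover, $|\nabla\Psi_\nu|\le C$ and $|\Psi_\nu-\Psi_0|\le C\ell$.*

*Proof.* Let $Y^\sigma$ be the trajectory with noise amplitude $\sigma$ in place of $\sqrt{2\nu}$, and let $W^*=\max_{0\le t\le1}|W_t|$. For each Brownian path, $Y_t^\sigma-\sigma W_t$ moves with the incompressible velocity $\tilde v(\cdot+\sigma W_t,t)$. Hence $Y_t^\sigma$ preserves area, and $\|T_\nu g\|\le\|g\|$ by Minkowski's inequality.

The Jacobian $J_t=DY^\sigma_t$ solves $\dot J_t=D\tilde v(Y^\sigma_t,t)J_t$. On $[0,1]$, Gronwall's inequality gives $|J_t|+|\dot J_t|\le C$ and $|\partial_\sigma Y^\sigma_t|\le CW^*$, uniformly in $x$ and $\sigma$. The claims on $\Psi_\nu$ follow. For $g\in C^1$, differentiating in $x$ or integrating in $\sigma$ also gives

$$
\|\nabla T_\nu g\|\le C\|\nabla g\|,\qquad \|(T_\nu-T_0)g\|\le C\ell\,\|\nabla g\|. \tag{8}
$$

For continuous $g$, the Bismut–Elworthy–Li formula [13] states that

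$$
\nabla T_\nu g=(2\nu)^{-1/2}\,\mathbb E\Big[g(Y_1)\int_0^1J_t^{\mathsf T}dW_t\Big].
$$

The stochastic integral equals $J_1^{\mathsf T}W_1-\int_0^1\dot J_t^{\mathsf T}W_t\,dt$, which is bounded by $CW^*$ uniformly in $x$. Therefore

$$
\ell\,\|\nabla T_\nu g\|\le C\|g\|,\qquad \|(T_\nu-T_0)g\|\le2\|g\|. \tag{9}
$$

A mollification $g_\ell$ of $g$ at scale $\ell$ satisfies $\|g-g_\ell\|+\ell\|\nabla g_\ell\|\le C\omega(g,\ell)$. Apply (8) to $g_\ell$ and (9) to $g-g_\ell$. ∎

By (4), the difference $d=\phi_\nu-\phi_0$ can be written in two ways:

$$
\begin{aligned}
d&=\Psi_\nu-\Psi_0+e^{-b}T_\nu d+e^{-b}(T_\nu-T_0)\phi_0\\
 &=\Psi_\nu-\Psi_0+e^{-b}T_0 d+e^{-b}(T_\nu-T_0)\phi_\nu .
\end{aligned}
$$

Since $e^{-b}<1$, these identities, Lemma 1 and (4) yield

$$
\|d\|\le C\big[\ell+\min\{\omega(\phi_0,\ell),\omega(\phi_\nu,\ell)\}\big],\qquad
\ell\,\|\nabla\phi_\nu\|\le C\big[\ell+\omega(\phi_\nu,\ell)\big]. \tag{10}
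$$

Suppose that $\phi_0$ is not constant. By (10), $\phi_\nu\to\phi_0$ in $L^1$. Every $L^q$ norm dominates the $L^1$ norm, so $\omega(\phi_\nu,1)\ge c$ for all $q$ and all $\nu$ in some interval $[0,\nu_0]$, with $\nu_0\le 1/4$. Then (5) gives

$$
\omega(\phi_\nu,r)\ge cr,\qquad 0<r\le1. \tag{11}
$$

The additive terms $\ell$ in (10) can thus be absorbed.

For $r\ge\ell$ we use $|\omega(\phi_\nu,r)-\omega(\phi_0,r)|\le2\|d\|$. By (10), the right side is bounded by a multiple of the smaller of the two moduli, so $\omega(\phi_\nu,r)\asymp\omega(\phi_0,r)$. For $r\le\ell$, (5) and (10) give

$$
\frac r{2\ell}\,\omega(\phi_\nu,\ell)\le\omega(\phi_\nu,r)\le r\|\nabla\phi_\nu\|\le C\,\frac r\ell\,\omega(\phi_\nu,\ell).
$$

Since $\rho=(r^2+\nu)^{1/2}$ is comparable to $\max(r,\ell)$, we have proved the following.

**Theorem 1.** *Suppose that $\phi_0$ is not constant. There are $C$ and $\nu_0>0$, depending only on $v$, $S$ and $b$, such that for all $q\ge1$, $0<r\le1/2$ and $0\le\nu\le\nu_0$,*

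$$
C^{-1}\,\frac r\rho\,S_q(\rho,0)^{1/q}\le S_q(r,\nu)^{1/q}\le C\,\frac r\rho\,S_q(\rho,0)^{1/q}. \tag{12}
$$

*For $\nu>0$, also $\|\nabla\phi_\nu\|\asymp\nu^{-1/2}S_q(\sqrt\nu,0)^{1/q}$.*

The crossover therefore takes place at $r\asymp\sqrt\nu$ for every order, however intermittent the field is. If $\phi_0$ is constant, (10) gives $\|\nabla\phi_\nu\|\le C$ instead. It remains to find the scaling at $\nu=0$.

### C. Upper bound without diffusion

From now on constants may depend on $q$ and on the auxiliary parameters, but not on $r$, $\nu$ or the number $n$ of iterations. For $p\ge0$ define the pressure

$$
P(p)=\sup_\mu\,[\,h(\mu)+(p-1)\lambda(\mu)\,], \tag{13}
$$

where $\mu$ runs over the ergodic measures of $f$. This function is finite, convex and nondecreasing, and $P(1)$ is the topological entropy $h_{\rm top}$.

Ruelle's inequality gives $h\le\lambda$ for every $\mu$, and Pesin's formula gives $h=\lambda$ for almost every ergodic component of the area [14]. Hence $P(0)=0$ and $P(p)\ge p\lambda_A\ge0$, where $\lambda_A$ is the essential supremum of the Lyapunov exponent with respect to area. The definition in (3) is then equivalent to

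$$
\zeta_q=\max\{p\in[0,q]:P(p)\le bq\}. \tag{14}
$$

By convexity, $P(p)<bq$ whenever $0<p<\zeta_q$.

We must estimate how often a short segment is stretched to macroscopic size. We use Yomdin's method of subdividing curves [15]. For $p<1$ there is an additional difficulty: an orbit can undo its earlier stretching near a tangency, and no entropy may be counted during such an episode. This idea comes from the neutral blocks of Buzzi, Crovisier and Sarig and the geometric times of Burguet [16]. We implement it by means of an auxiliary compact dynamical system.

Fix integers $k\ge2$ and $m\ge1$, and put $F=f^m$ and $L=\max|Df|\ge1$. Given $\delta>0$, call a curve $\Gamma$ *small* on an interval $I$ if $|I|^j\max_I|\Gamma^{(j)}|\le\delta$ for $1\le j\le k$.

**Lemma 2.** *There are $C_k$, depending only on $k$, and $\delta,\kappa\in(0,1)$, depending on $f,k,m$, with the following property. Put $N=C_kL^{m/k}$. If $\Gamma$ is small on $I$, then $I$ can be cut into closed subintervals of length at least $\kappa|I|$, its children, such that $F\Gamma$ is small on each child and:*

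*(i) for any $z\in\mathbb T^2$, at most $N$ children contain a point $s$ with $\operatorname{dist}(F\Gamma(s),z)\le\delta$;*

*(ii) at most $N$ children contain a point $s$ with $|I|\,|(F\Gamma)'(s)|\le\delta$.*

*Proof.* Rescale so that $I=[0,1]$, lift $F\Gamma$ to the plane, and put $g=F\Gamma/\delta$. The derivative $(F\Gamma)^{(j)}$ is $DF\,\Gamma^{(j)}$ plus terms at least quadratic in the derivatives of $\Gamma$. For small $\delta$ we thus have $|g^{(j)}|\le2L^m$ for $1\le j\le k$. We also require $L^m\delta\le1/10$, so that only one lift of $z$ matters in (i).

Cut $I$ into $M=\lceil(4L^m)^{1/k}\rceil$ equal parts and rescale each to $[0,1]$. On each part Taylor's formula gives $g=Q+R$, where $Q$ is a polynomial curve of degree less than $k$ and $|R^{(j)}|\le1/2$ for $0\le j\le k$. By equivalence of norms in finite dimension, there is $c_k\in(0,1)$ such that a polynomial curve on $[0,1]$ of degree less than $k$ and length at most $c_k$ has all its derivatives of positive order bounded by $1/2$.

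If $Q$ has length at most $c_k$, keep the part as a single child. Otherwise cut it into children on which $Q$ has length between $c_k/2$ and $c_k$. In both cases $F\Gamma$ is small on each child. Since $|Q'|\le3L^m$, we can take $\kappa=c_k/(6L^mM)$.

We now count the children in a part that was cut. In case (i), $Q$ maps the whole child into a fixed disc of radius 3. Each coordinate of $Q$ has at most $k$ monotone branches, so the length of $Q$ inside this disc is at most $12k$. There are therefore at most $24k/c_k$ such children.

In case (ii), $|Q'|<2$ at some point of the child. If this holds throughout the child, its parameter length is at least $c_k/4$, and there are at most $4/c_k$ such children. Otherwise the child contains a zero of the nonzero polynomial $|Q'|^2-4$, which happens for at most $4k$ children.

Multiplying these counts by $M\le4L^{m/k}$ proves the lemma. ∎

Let $\gamma(s)$, with $s$ taken modulo 1, be a horizontal or vertical circle in $\mathbb T^2$ parametrized by length. Divide $[0,1]$ into $\lceil1/\delta\rceil$ equal intervals, forming the family $\mathcal I_0$. Obtain $\mathcal I_{n+1}$ by applying Lemma 2 to $F^n\gamma$ on each interval of $\mathcal I_n$. Decreasing $\kappa$ if necessary, we regard the intervals of $\mathcal I_0$ as children of $[0,1]$. Each interval lies inside all its ancestors, so

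$$
|I|\,D_n(s)\le\delta\quad\text{for } s\in I\in\mathcal I_n,\qquad\text{where } D_n(s)=\max_{0\le j\le n}|(F^j\gamma)'(s)|. \tag{15}
$$

**Lemma 3.** *Given $p,\varepsilon>0$, one can choose $k$ and $m$ so that, uniformly in $\gamma$,*

$$
Z_n:=\sum_{I\in\mathcal I_n}\max_{s\in I}D_n(s)^{p-1}\le Ce^{nm[P(p)+\varepsilon]}. \tag{16}
$$

*Proof.* **Step 1: the auxiliary system.** On pairs $(x,w)$ with $x\in\mathbb T^2$, $w\in\mathbb R^2$ and $|w|\le1$, define

$$
\hat F(x,w)=\Big(Fx,\ \frac{DF(x)w}{\max(1,|DF(x)w|)}\Big),\qquad \chi(x,w)=\ln\max(1,|DF(x)w|).
$$

By induction, the orbit of $\xi(s)=(\gamma(s),\gamma'(s))$ satisfies

$$
w_n=\frac{(F^n\gamma)'(s)}{D_n(s)},\qquad \sum_{j<n}\chi(\hat F^j\xi(s))=\ln D_n(s). \tag{17}
$$

Now collapse the invariant set $\{w=0\}$ to a single point. The result is a compact metrizable space $\Omega$, realized as the image of $(x,w)\mapsto(w,|w|\iota(x))$ for an embedding $\iota:\mathbb T^2\to\mathbb R^4$. Both $\hat F$ and $\chi$ are continuous on $\Omega$. In this space, positions cannot be distinguished while $w$ is very short.

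**Step 2: its pressure.** Let $\hat P$ be the topological pressure of $(p-1)\chi$ for $\hat F$ on $\Omega$. We claim that $\hat P\le mP(p)$. By the variational principle [17], $\hat P$ is the supremum of $h(\hat\mu)+(p-1)\int\chi\,d\hat\mu$ over ergodic measures $\hat\mu$. The unit mass at the collapsed point contributes $0\le mP(p)$. Any other $\hat\mu$ lives on $\{w\ne0\}$ and projects to an $F$-ergodic measure $\mu'$ on $\mathbb T^2$.

Write $w=\tau e$ with $|e|=1$. Then $\hat F$ extends continuously to $\mathbb T^2\times S^1\times[0,1]$, where it is obtained from $F$ by two successive skew products. The fibre maps are circle homeomorphisms in $e$ and nondecreasing maps in $\tau$. Under $n$ such maps, the preimages of a finite partition into intervals cut a fibre into only $O(n)$ intervals, so the fibres have zero topological entropy. An extension with this property preserves the entropy of invariant measures, by the Ledrappier–Walters formula [17]. Hence $h(\hat\mu)=h_F(\mu')$.

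By Oseledets' theorem, for $\hat\mu$-almost every $(x,w)$ the growth rate of $|DF^n(x)w|$ is $\pm\lambda_F(\mu')$. It cannot be negative, since then $|w_n|\le|DF^n(x)w|\to0$, contrary to Poincaré recurrence. The Birkhoff sums of $\chi$ equal $\ln\max(1,\max_{j\le n}|DF^j(x)w|)$, so $\int\chi\,d\hat\mu=\lambda_F(\mu')$.

Finally, the average of $f^i_*\mu'$ over $0\le i<m$ is $f$-ergodic, with entropy $h_F(\mu')/m$ and exponent $\lambda_F(\mu')/m$. This proves the claim.

**Step 3: counting.** By compactness we can choose $\eta>0$ so that any two points of $\Omega$ at distance at most $\eta$ have two properties. Their values of $(p-1)\chi$ differ by at most 1. If one of them has $|w|=1$, then the other has $w\ne0$ and their positions are within $\delta$.

Let $E_n\subset\Omega$ be a maximal $(n+1,\eta)$-separated set. For $\xi\in E_n$, let $U_\xi$ be the set of $s$ such that $\hat F^j\xi(s)$ is within $\eta$ of $\hat F^j\xi$ for $0\le j\le n$. By maximality these sets cover $[0,1]$.

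Take $j<n$, $I\in\mathcal I_j$ and $s\in I\cap U_\xi$. If $|w_{j+1}|=1$, then $F^{j+1}\gamma(s)$ is within $\delta$ of the position of $\hat F^{j+1}\xi$, which is case (i) of Lemma 2. If $|w_{j+1}|<1$, then (15) and (17) give $|(F^{j+1}\gamma)'(s)|<D_j(s)\le\delta/|I|$, which is case (ii). Thus at most $2N$ children of $I$ meet $U_\xi$, and at most $\lceil1/\delta\rceil(2N)^n$ intervals of $\mathcal I_n$ do so.

Assign each $I\in\mathcal I_n$ to a set $U_\xi$ that contains a maximizing point in (16). By (17) and the definition of topological pressure through separated sets,

$$
Z_n\le C(2eN)^n\sum_{\xi\in E_n}\exp\Big[(p-1)\sum_{j<n}\chi(\hat F^j\xi)\Big]\le C\,(2e^2C_kL^{m/k})^n\,e^{n\hat P}.
$$

Choose first $k$ with $\ln L\le k\varepsilon/2$, and then $m$ with $\ln(2e^2C_k)\le m\varepsilon/2$. ∎

Let $l_n(s)$ be the length of $f^n\gamma([s,s+r])$, with $r\le1/2$. We claim that

$$
\int_0^1|(f^n\gamma)'|^p\,ds\le Ce^{n[P(p)+\varepsilon]}, \tag{18}
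$$

$$
\int_0^1\min(1,l_n(s))^{\max(1,p)}\,ds\le Cr^pe^{n[P(p)+\varepsilon]}. \tag{19}
$$

It suffices to treat iterates of $F$, because fewer than $m$ further steps multiply lengths by at most $L^m$. By (15), $\int_ID_n^p\,ds\le\delta\max_ID_n^{p-1}$, which gives (18). For $p\ge1$, (19) follows from (18) by Jensen's inequality.

For $p<1$, (15) gives $\sum_{I\in\mathcal I_j}|I|^{1-p}\le Z_j$. Consider the intervals of generations $j\le n$ that are shorter than $r$ while their parent is not. Each has length at least $\kappa r$, so their number is at most $(\kappa r)^{p-1}\sum_{j\le n}Z_j$. The set of $s$ for which $[s,s+r]$ meets one of them therefore has measure at most $Cr^p\sum_{j\le n}Z_j$.

For every other $s$, the segment $[s,s+r]$ meets only intervals $I\in\mathcal I_n$ with $|I|\ge r$. The length of its image under $F^n\gamma$ is then at most

$$
\sum_{I\in\mathcal I_n,\ |I|\ge r}\frac{|I\cap[s,s+r]|}{|I|}.
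$$

The integral of this sum over $s$ is $r\,\#\{I\in\mathcal I_n:|I|\ge r\}\le r^pZ_n$. Since $P(p)+\varepsilon>0$, (19) now follows from (16).

We return to the scalar, for which $\phi_0=\sum_{n\ge0}e^{-bn}\Psi_0\circ f^n$. Take $0<p<\zeta_q$, and $\varepsilon$ with $P(p)+\varepsilon<bq$. The increment of $\Psi_0\circ f^n$ along $\gamma$ is at most $C\min(1,l_n)$, and $q\ge\max(1,p)$. Split any displacement into horizontal and vertical parts and integrate (19) over the parallel circles. This gives

$$
\omega(\phi_0,r)\le Cr^{p/q}\sum_{n\ge0}e^{-bn+n[P(p)+\varepsilon]/q}\le Cr^{p/q}\qquad\text{for every }p<\zeta_q. \tag{20}
$$

### D. Lower bound without diffusion

A lower bound requires the source to detect the stretching. Let $W^u(z)$ denote the unstable manifold of $z$ for $f$. We assume:

**(H)** *For every hyperbolic periodic point $z$ of $f$, there are $y\in W^u(z)$ and $t\in\mathbb R$ with $S(X_ty)\ne S(X_tz)$.*

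There are only countably many hyperbolic periodic points. For any given flow, (H) therefore holds for all sources outside a countable union of closed hyperplanes of $C^1(\mathbb T^2)$.

Cancellations are measured by

$$
H(y,z)=\int_{-\infty}^\infty e^{-bt}\,[S(X_ty)-S(X_tz)]\,dt,\qquad y\in W^u(z). \tag{21}
$$

This is a continuous-time form of the obstruction to Lipschitz regularity of invariant graphs [8,9]. We use its dependence on $b$. The integral converges and is analytic in the strip $0<\operatorname{Re}b<\lambda(z)$, where $\lambda(z)$ is the exponent of the periodic orbit. For the point $y$ in (H), it is the two-sided Laplace transform of a continuous function that is not identically zero. Its zeros in $b$ are therefore isolated.

In the same way, fix $x,x'$ with $S(x)\ne S(x')$. Then $\phi_0(x)-\phi_0(x')$ has isolated zeros in $b>0$. Let $\mathcal B$ be the set of all these real zeros. It is countable and does not depend on $q$. For $b\notin\mathcal B$, the field $\phi_0$ is not constant, and every hyperbolic periodic point with $\lambda(z)>b$ has some $y\in W^u(z)$ with $H(y,z)\ne0$.

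Fix $b\notin\mathcal B$ and an ergodic measure with entropy $h$ and exponent $\lambda>0$ such that $1+(bq-h)/\lambda<q$. Since $h\le\lambda$, this implies $b<\lambda$. Let $0<\varepsilon<\lambda-b$.

We use Katok's approximation theorem in the following form [18]. For a hyperbolic ergodic measure of a smooth surface diffeomorphism, there is a transitive, locally maximal hyperbolic set with entropy at least $h-\varepsilon$, all of whose ergodic measures have exponent within $\varepsilon/2$ of $\lambda$. When $h=0$ the set may be a periodic orbit.

Pass to a mixing component $K$ of this set and to a large power $F=f^m$. Then $K$ contains a fixed point $z$ of $F$, and $F|_K$ has entropy at least $m(h-\varepsilon)$. Near $K$ there are invariant unstable cones in which $F$ expands by a factor between

$$
A_-=e^{m(\lambda-\varepsilon)}\quad\text{and}\quad A_+=e^{m(\lambda+\varepsilon)}.
$$

Take affine coordinates $(s,s')$ centred at $z$, along its unstable and stable directions. Let $\Sigma_{s'}$ be the segment $|s|\le2\delta$ at height $s'$. We need two standard properties of hyperbolic sets [19]. They hold for all sufficiently small $\delta$, with a constant $C_0$ depending only on $K$.

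*Graph transform.* Given $\eta>0$, there are a neighbourhood $V$ of $z$ and numbers $s_0,n_0>0$ with the following property. Let $n\ge n_0$, $\bar x\in K\cap V\cap F^{-n}V$ and $|s'|\le s_0$. Then $\Sigma_{s'}$ contains an interval $I$ whose images $F^jI$, $0\le j\le n$, are tangent to the cones and lie within $C_0\delta$ of $F^j\bar x$. The last image has length between $\delta$ and $C_0\delta$, and is within Hausdorff distance $\eta$ of the local unstable manifold $W^u_\delta(z)$. This is the contraction of the graph transform along the orbit of $\bar x$, together with the continuity of local unstable manifolds.

*Specification.* For all large $n$, the set $K\cap V\cap F^{-n}V$ contains at least $ce^{nm(h-2\varepsilon)}$ points that are $(n,3C_0\delta)$-separated. To obtain them, take separated orbit segments of $K$ and join both ends of each to $z$, with transition times independent of $n$.

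The intervals $I\subset\Sigma_{s'}$ that belong to these points are disjoint, and

$$
\delta A_+^{-n}\le|I|\le C_0\delta A_-^{-n}. \tag{22}
$$

We have $\lambda(z)>b$ and $H(F^{-1}y,z)=e^{-bm}H(y,z)$. We can therefore fix $y\in W^u_{\delta/2}(z)$ with $H:=H(y,z)\ne0$. For small $\eta$, each $F^nI$ contains two arcs of length $\eta$ that lie within $2\eta$ of $z$ and of $y$, respectively. Their preimages $I',I''\subset I$ have length at least $\eta A_+^{-n}$.

Put $\Phi=\int_0^me^{-bt}S\circ X_t\,dt$. For $x'\in I'$ and $x''\in I''$, compare the two series

$$
e^{bmn}[\phi_0(x'')-\phi_0(x')]=\sum_{j\ge-n}e^{-bmj}\big[\Phi(F^{n+j}x'')-\Phi(F^{n+j}x')\big],
$$

$$
H=\sum_{j\in\mathbb Z}e^{-bmj}\big[\Phi(F^jy)-\Phi(z)\big].
$$

In both, the terms with $j\ge0$ are bounded by $Ce^{-bmj}$. Those with $j<0$ are bounded by $C(e^{bm}/A_-)^{|j|}$, because the arcs involved contract backwards. These bounds are summable and independent of $n$ and $\eta$.

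Choose $j_0$ so that the tail $|j|>j_0$ of each series is below $|H|/8$. Then choose $\eta$ so that, by continuity, the terms with $|j|\le j_0$ differ in total by less than $|H|/4$. For $n\ge\max(n_0,j_0)$ we obtain

$$
|\phi_0(x'')-\phi_0(x')|\ge\tfrac12|H|\,e^{-bmn}\qquad(x'\in I',\ x''\in I''). \tag{23}
$$

Given a small $r$, let $n$ be the largest integer with $2r\le\eta A_+^{-n}$. Let $a$ be the vector of length $r$ along the $s$ axis. Any subinterval of $I'$ of length $r$ can be translated into $I''$ by an integer multiple of $a$. Write (23) as a telescoping sum over these steps and integrate over the subinterval. This gives $\int_I|\Delta_a\phi_0|\,ds\ge cre^{-bmn}$. By Hölder's inequality and (22),

$$
\int_I|\Delta_a\phi_0|^q\,ds\ge c\,r\,e^{-bqmn}\,(r/|I|)^{q-1}\ge c\,r\,e^{-mn[bq+2\varepsilon(q-1)]}.
$$

Sum over the disjoint intervals, integrate over $|s'|\le s_0$, and use $e^{mn}\asymp r^{-1/(\lambda+\varepsilon)}$. For all small $r$,

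$$
\omega(\phi_0,r)^q\ge c\,r^{\,1+(bq-h+2\varepsilon q)/(\lambda+\varepsilon)}. \tag{24}
$$

Both $\varepsilon$ and the measure were arbitrary, so the exponent in (24) can be brought as close to $\zeta_q$ as we wish when $\zeta_q<q$. When $\zeta_q=q$, the required bound is (11).

### E. The scaling law

Combining (20) and (24) with (6) and Theorem 1 gives the main result.

**Theorem 2.** *Let $v$ and $S$ be as in Sec. I, and assume (H). There is a countable set $\mathcal B$ such that, for each $b\in(0,\infty)\setminus\mathcal B$, the following holds with some $\nu_0>0$. For every $q\ge1$ and $\varepsilon>0$ there is $C$ such that*

$$
C^{-1}r^q\rho^{\,\zeta_q-q+\varepsilon}\le S_q(r,\nu)\le C\,r^q\rho^{\,\zeta_q-q-\varepsilon},\qquad\rho=\sqrt{r^2+\nu}, \tag{25}
$$

*for all $0<r\le1/2$ and $0\le\nu\le\nu_0$, with $\zeta_q$ given by (3). The upper bound holds for every $b>0$ and does not require (H).*

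The last sentence also covers constant $\phi_0$, because then $\|\nabla\phi_\nu\|\le C$. We note three consequences.

*Relation to stretching statistics.* For every $p>0$,

$$
\lim_{n\to\infty}\frac1n\ln\int_{\mathbb T^2}|Df^n|^p\,dx=P(p). \tag{26}
$$

The upper bound is (18). For the lower bound, note that the intervals in (22) exist for any ergodic measure with $\lambda>0$. They give $\int|DF^n|^p\ge ce^{nm(h-2\varepsilon)}A_+^{-n}A_-^{pn}$. Measures with $\lambda=0$ are covered by $|Df^n|\ge1$. For $p=1$, (26) is Kozlovski's entropy formula [15]. Thus $P$ is the generalized Lyapunov exponent, and $\zeta_q$ solves $P(\zeta_q)=bq$ whenever $\zeta_q<q$.

*First order.* For $0\le p\le1$ we have $p\lambda_A\le P(p)\le p\,h_{\rm top}$. With the convention $b/0=\infty$, (14) gives

$$
\min(1,b/h_{\rm top})\le\zeta_1\le\min(1,b/\lambda_A),\qquad \zeta_1<1\iff b<h_{\rm top}. \tag{27}
$$

The exponent of [3] is therefore an upper bound in general. When $b<\lambda_A$, it is exact if and only if $P(p)=p\lambda_A$ on $[0,b/\lambda_A]$. In the range $\lambda_A\le b<h_{\rm top}$ it predicts smooth scaling, whereas $\zeta_1<1$.

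*Gradients.* Under the hypotheses of Theorem 2, the last assertion of Theorem 1 gives $\int|\nabla\phi_\nu|^q=\nu^{(\zeta_q-q)/2+o(1)}$. In particular, the molecular dissipation $\nu\int|\nabla\phi_\nu|^2$ vanishes as $\nu^{\zeta_2/2+o(1)}$.

Neither restriction in Theorem 2 can be dropped. Take the steady cellular flow with stream function $\psi=\sin2\pi x_1\sin2\pi x_2$. Its only hyperbolic periodic points are four saddles with exponent $4\pi^2$, so $\zeta_q<q$ when $b<4\pi^2$ and $q$ is large. The source $S=\psi$ violates (H) and produces the smooth field $\phi_0=\psi/b$ for every $b$.

Next fix $b_0<4\pi^2$ and take $S=b_0g+v\cdot\nabla g$, with $g=\cos2\pi x_1+\cos2\pi x_2$. This source has different values at the two ends of each separatrix, so it satisfies (H). Yet $\phi_0=g$ is smooth when $b=b_0$. Exceptional decay rates therefore do occur.

## III. RESULTS FOR THE ALTERNATING SINE FLOW

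We now treat analytically the model simulated in [3]. With the period as unit of time and $U>0$, the velocity is $(-2U\cos2\pi x_2,\,0)$ during the first half-period and $(0,\,-2U\cos2\pi x_1)$ during the second. The source is a nonzero multiple of $\sin2\pi x_1\sin2\pi x_2$. The backward period map $f$ is

$$
x_2'=x_2+U\cos2\pi x_1,\qquad x_1'=x_1+U\cos2\pi x_2'. \tag{28}
$$

We first verify (H). If it failed, there would be a nontrivial arc $\Gamma$ on which $S\circ X_t$ is constant for every $t$. For $0\le t\le1/2$, the function

$$
u(t)=\sin(2\pi x_1)\,\sin(2\pi x_2+4\pi Ut\cos2\pi x_1)
$$

would then be the same for all $x\in\Gamma$. It satisfies $\ddot u=-(4\pi U\cos2\pi x_1)^2u$.

Suppose $u\not\equiv0$. Then $\cos^22\pi x_1$ is constant on $\Gamma$, so $x_1$ is constant by connectedness, and $\sin 2\pi x_1\neq0$. The value $u(0)$ then forces $x_2$ to be constant as well, which is impossible.

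Hence $u\equiv0$. At each point of $\Gamma$, either $\sin2\pi x_1=0$ or $\cos2\pi x_1=\sin2\pi x_2=0$. The second alternative describes finitely many points, so $\Gamma$ lies in a vertical line, and so does $X_{1/2}\Gamma$. The same reasoning in the second half-period places $X_{1/2}\Gamma$ in a horizontal line. This contradiction proves (H) for every $U>0$.

Next we find the largest stretching rate. Put $\beta=2\pi U$, $\alpha_1=-\beta\sin2\pi x_1$ and $\alpha_2=-\beta\sin2\pi x_2'$, and compare

$$
Df=\begin{pmatrix}1+\alpha_1\alpha_2&\alpha_2\\ \alpha_1&1\end{pmatrix}
\quad\text{with}\quad
A=\begin{pmatrix}1+\beta^2&\beta\\ \beta&1\end{pmatrix}.
$$

The entries of $Df$ are bounded in modulus by those of $A$. The leading eigenvalue of $A$ is $e^{\lambda_*}$, where

$$
\lambda_*=2\operatorname{arsinh}(\pi U),
$$

and it has a positive eigenvector $(w_1,w_2)$. In the norm $\max_i|\xi_i|/w_i$ we thus have $|Df|\le e^{\lambda_*}$. The inequality is strict unless $|\alpha_1|=\beta$, because $\alpha_1$ enters both rows. Hence $\lambda(\mu)\le\lambda_*$ for every $\mu$. The fixed point $(3/4,3/4)$, where $Df=A$, attains this value.

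If $\lambda(\mu)=\lambda_*$, then $\cos2\pi x_1=0$ all along $\mu$-almost every orbit. By (28), $x_2$ is constant on such an orbit. The orbit therefore has at most two points, and $h(\mu)=0$. On the other hand, every $C^\infty$ map of a compact manifold has an ergodic measure with entropy $h_{\rm top}$ [20]. For that measure, either $h_{\rm top}\le\lambda<\lambda_*$, or $\lambda=\lambda_*$ and $h_{\rm top}=0$. In both cases

$$
h_{\rm top}<\lambda_*. \tag{29}
$$

Inserting $h\le\lambda\le\lambda_*$ and the fixed point in (3), and using (27) and (29), we obtain the following.

**Corollary.** *For this flow and source, with any $U>0$, the law (25) holds for all $q\ge1$ and all but countably many $b$. If $b\ge\lambda_*$, then $\zeta_q=q$ for every $q$. If $b<\lambda_*$, then*

$$
\frac{bq}{\lambda_*}\le\zeta_q\le1+\frac{bq}{\lambda_*},\qquad \lim_{q\to\infty}\frac{\zeta_q}{q}=\frac b{\lambda_*}<\zeta_1 . \tag{30}
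$$

*Thus $\zeta_q$ fails to be proportional to $q$ exactly when $b<2\operatorname{arsinh}(\pi U)$.*

For the value $U=1$ used in [3], $\lambda_*\approx3.72$, while the Lyapunov exponent reported there is $\lambda\approx2.35$. With that value, the nonintermittent law $\zeta_q=bq/\lambda$ violates the upper bound in (30) as soon as $bq>6.4$. The corollary itself uses no numerical input, and it does not require the chaotic region to have positive area.

## IV. SUMMARY

We have obtained the scaling of all structure functions of order $q\ge1$ for a steadily forced, decaying scalar in an arbitrary smooth time-periodic incompressible flow on the two-dimensional torus. Within constant factors, diffusion replaces $r$ by $\rho=(r^2+\nu)^{1/2}$ and multiplies $S_q$ by $(r/\rho)^q$. This proves that the crossover scale $\sqrt\nu$ found in [3] survives intermittency and is common to all orders. The exponents are given by the variational formula (3), which establishes the multifractal prediction of [6] without hyperbolicity and in the presence of diffusion. It also shows that the transition in $S_1$ is set by the topological entropy. For the alternating sine flow, intermittency sets in at an explicit decay rate.

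Some questions remain open. We have not determined the subexponential corrections in (25) or the exact shape of the crossover, and our constants depend on $b$. We have not located the countable set of exceptional decay rates for the sine flow, and we have not treated orders $q<1$.
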